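\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sC}{\mathscr C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{\bf Sharp bounds for generalized Tur\'an numbers of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\ex(n,H,\cF)$ for the largest number of copies of $H$ in an $n$-vertex $\cF$-free graph, and let $\sC_r=\{C_3,\ldots,C_r\}$. We prove that
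\[
\ex(n,C_{2k+1},\sC_{2k}\cup\{C_{2l+1}\})=O_{k,l}\!\left(n^{2-\frac1{k+1}}\right)
\]
whenever $l>k\ge2$. This improves the exponent $2-\frac1{k(k+1)(l-k)}$ of Liu and Wu. We give matching constructions for $k\in\{2,3\}$ and $l=k+1$, where the orders of magnitude are $n^{5/3}$ and $n^{7/4}$. For long forbidden cycles we prove stronger bounds, which depend on the divisors of $2k+1$ and determine the order of magnitude for infinitely many further pairs $(k,l)$.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. A graph is \emph{$\cF$-free} if none of its subgraphs belongs to the family $\cF$. Let $N(H,G)$ be the number of subgraphs of $G$ isomorphic to $H$. The generalized Tur\'an number $\ex(n,H,\cF)$, studied systematically by Alon and Shikhelman~\cite{AS}, is the maximum of $N(H,G)$ over all $\cF$-free graphs $G$ with $n$ vertices.

Let $C_r$ be the cycle with $r$ edges. Bollob\'as and Gy\H{o}ri~\cite{BG} showed that $\ex(n,C_3,C_5)=\Theta(n^{3/2})$, and Gy\H{o}ri and Li~\cite{GL} showed that $\ex(n,C_3,C_{2l+1})=O_l(n^{1+1/l})$. For $r>3$, the order of $\ex(n,C_r,C_s)$ was found by Gishboliner and Shapira~\cite{GS}.

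Put $\sC_r:=\{C_3,\ldots,C_r\}$, so that $\sC_2=\varnothing$. Gerbner, Gy\H{o}ri, Methuku, and Vizer~\cite{GGMV} studied the number of shortest cycles in a graph of odd girth. They proved that
\begin{equation}\label{eq:girth}
\ex(n,C_{2t+1},\sC_{2t})=\Theta_t\!\left(n^{2+1/t}\right)
\end{equation}
if a strong form of the Erd\H{o}s girth conjecture holds for $t$. This form asks for $\{C_4,C_6,\ldots,C_{2t}\}$-free graphs with $n$ vertices, at least $\frac12n^{1+1/t}$ edges, and all degrees within $O(1)$ of the average. By the constructions of Lazebnik, Ustimenko, and Woldar~\cite{LUW}, \eqref{eq:girth} is true for $t\in\{2,3,5\}$. Complete graphs show that it is true for $t=1$.

Gerbner et al.\ also forbade one longer cycle. For $k\ge2$ and $L\ge 2k+2$, write
\[
f_k(n,L):=\ex(n,C_{2k+1},\sC_{2k}\cup\{C_L\}).
\]
They showed that $f_k(n,L)=\Omega(n^{1+1/(L+1)})$, and that $f_k(n,L)=O(n^{2-1/(k+1)})$ for even $L$. For odd $L$ they obtained $O(n^2)$ and conjectured that a power of $n$ can be saved. Liu and Wu recently proved their conjecture.

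\begin{theorem}[Liu and Wu~\cite{LW}]\label{thm:LW}
If $l>k\ge2$, then $f_k(n,2l+1)=O_{k,l}\bigl(n^{2-\frac1{k(k+1)(l-k)}}\bigr)$.
\end{theorem}

Liu and Wu also asked for the order of magnitude of $f_k(n,L)$, for both parities of $L$. Our first result improves Theorem~\ref{thm:LW} for every pair $(k,l)$, with an exponent that does not depend on $l$.

\begin{theorem}\label{thm:main}
If $l>k\ge2$, then
\[
\ex(n,C_{2k+1},\sC_{2k}\cup\{C_{2l+1}\})\le 6(2l+1)^2\,n^{2-\frac1{k+1}}.
\]
\end{theorem}

For $k=2$ and $k=3$ this exponent is attained at $l=k+1$.

\begin{theorem}\label{thm:tight}
We have
\[
\ex(n,C_5,\sC_4\cup\{C_7\})=\Theta\!\left(n^{5/3}\right)
\qquad\text{and}\qquad
\ex(n,C_7,\sC_6\cup\{C_9\})=\Theta\!\left(n^{7/4}\right).
\]
\end{theorem}

The Gy\H{o}ri--Li bound suggests that the exponent should tend to $1$ as the forbidden cycle becomes longer. Whether this happens depends on a divisibility condition. In the next theorem, $L$ may have either parity.

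\begin{theorem}\label{thm:long}
Let $k\ge2$, $g=2k+1$, and $L\ge5g^2$.
\begin{enumerate}
\item[(i)] Suppose that some proper divisor of $g$ does not divide $L$, and let $p$ be the least such divisor. Then
\[
\Omega_{k,L}\!\left(n^{\frac g{g-p}}\right)\le f_k(n,L)\le O_{k,L}\!\left(n^{\frac{2g}{g+p}}\right).
\]
The upper bound is tight if $g/p\in\{3,5,7,11\}$, and more generally if \eqref{eq:girth} holds for the integer $t$ with $2t+1=g/p$.
\item[(ii)] If every proper divisor of $g$ divides $L$, in particular if $g$ is prime, then
\[
f_k(n,L)=O_{k,L}\!\left(n^{1+\frac{6g\log g}{L}}\right).
\]
\end{enumerate}
\end{theorem}

For example, let $L\ge405$. Then $\ex(n,C_9,\sC_8\cup\{C_L\})$ is $\Theta(n^{3/2})$ if $3\nmid L$, and is $n^{1+\Theta(1/L)}$ if $3\mid L$. When $p=3$, the upper exponent in (i) is $2-\frac3{k+2}$. Thus, subject to \eqref{eq:girth}, the saving $\frac1{k+1}$ in Theorem~\ref{thm:main} is within a factor of three of the best possible for infinitely many $k$. The threshold $5g^2$ has the correct order in $g$; see Section~\ref{sec:remarks}.

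\medskip
\noindent\textbf{Notation.}
We write $e(G)$ for the number of edges of $G$, $G[U]$ for the subgraph induced on $U$, and $N_i(v)$ for the set of vertices at distance exactly $i$ from $v$. The length of a path is its number of edges. The distance from a vertex to a cycle is the distance to a nearest vertex of the cycle. If $v$ lies on a $(2k+1)$-cycle $C$, the edge of $C$ \emph{opposite} $v$ is the one whose ends are both $k$ steps from $v$ along $C$. Logarithms are natural. From now on, implicit constants may depend on $k$ and $L$.

\section{Preliminary results}

We need the Moore bound in the following form.

\begin{theorem}[Alon, Hoory, and Linial~\cite{AHL}]\label{thm:AHL}
A $\sC_{2t}$-free graph with $n$ vertices has fewer than $\frac12n^{1+1/t}+\frac12n$ edges.
\end{theorem}

\begin{observation}\label{obs:girth}
The following hold in every $\sC_{2k}$-free graph, where $k\ge1$.
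\begin{enumerate}
\item[(a)] A path of length at most $k$ is the only path of length at most $k$ between its ends.
\item[(b)] Distinct paths of length $k+1$ with the same ends are internally disjoint.
\item[(c)] Every $(2k+1)$-cycle $C$ is induced, and is determined by any $k+1$ consecutive edges. The edge opposite a vertex $v$ of $C$ lies inside $N_k(v)$, and together with $v$ it determines $C$.
\end{enumerate}
\end{observation}

Two paths violating (a) would contain a cycle of length at most $2k$. For (b), apply (a) on both sides of a common internal vertex. Part (c) follows by applying (a) to the arcs of $C$.

In the next two statements, $L\ge2k+2$ and $G$ is $(\sC_{2k}\cup\{C_L\})$-free.

\begin{observation}\label{obs:close}
If two vertices of $G$ are joined by more than $L$ paths of length $k+1$, then they are not joined by a path of length $L-k-1$.
\end{observation}

Indeed, by Observation~\ref{obs:girth}(b), such a path would be internally disjoint from one of the paths of length $k+1$, and the two would form a $C_L$.

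We use the standard fact that a graph with $N$ vertices and more than $LN$ edges has a subgraph of minimum degree greater than $L$. The next lemma is a version, for both parities of $L$, of a sparsity lemma of Liu and Wu~\cite{LW}; see also~\cite{GGMV}.

\begin{lemma}\label{lem:sparse}
If $v\in V(G)$ and $U\subseteq N_k(v)$, then $e(G[U])\le L|U|$. In particular, $v$ lies on at most $L|N_k(v)|$ copies of $C_{2k+1}$.
\end{lemma}

\begin{proof}
Otherwise $G[U]$ has a subgraph $J$ of minimum degree greater than $L$. Take a path of length $L-2k-1$ in $J$, with ends $x_0$ and $x$. Together with the shortest $v$--$x_0$ path, it forms a $v$--$x$ path of length $L-k-1$. Each neighbor $y$ of $x$ in $J$ gives a $v$--$x$ path of length $k+1$ with last edge $yx$. This contradicts Observation~\ref{obs:close}. The last assertion follows from Observation~\ref{obs:girth}(c).
\end{proof}

We also use the usual pruning argument, as in~\cite{LW}.

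\begin{lemma}\label{lem:prune}
From $M>0$ cycles in a graph with at most $n$ vertices, one can select at least $M/2$ so that every vertex on a selected cycle is on at least $M/(2n)$ selected cycles. The same holds with edges in place of vertices.
\end{lemma}

\begin{proof}
While some vertex is on a positive number of remaining cycles, but on fewer than $M/(2n)$, discard those cycles. Each vertex is used at most once, so at most $M/2$ cycles are discarded. The proof for edges is identical.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Like the argument for even $L$ in~\cite{GGMV}, the proof examines the neighbors of a vertex of maximum degree. To obtain an odd cycle, we traverse one $(2k+1)$-cycle along its longer arc. This change of parity also occurs in the flag count of~\cite{LW}. Here we attach only one edge to the cycle, and obtain the remaining length from an auxiliary bipartite graph.

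\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Put $L=2l+1$, and consider an $n$-vertex $(\sC_{2k}\cup\{C_L\})$-free graph with $M>0$ copies of $C_{2k+1}$. Let $\cF$ be the set of cycles selected by the vertex version of Lemma~\ref{lem:prune}. We work in their union $H$. Let $\Delta$ be its maximum degree, and put $c:=M/(2n)$. By Lemma~\ref{lem:sparse}, the number $c(v)$ of members of $\cF$ through a vertex $v$ of $H$ satisfies
\begin{equation}\label{eq:cv}
c\le c(v)\le L\min\{n,\Delta^k\}.
\end{equation}

Let $u$ have degree $\Delta$. For each neighbor $v$ of $u$, let $\cF_v$ consist of the members of $\cF$ that contain $v$ but not $u$. Let $X_v$ be the set of ends of the edges opposite $v$ in these cycles. A member of $\cF$ through $u$ is induced, so it contains exactly two neighbors of $u$. Hence \eqref{eq:cv} and Lemma~\ref{lem:sparse} give
\begin{equation}\label{eq:Xv}
\Delta c-2Ln\le\sum_{v\in N_1(u)}|\cF_v|\le L\sum_{v\in N_1(u)}|X_v|.
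\end{equation}

\begin{claim}\label{cl:Xv}
$\sum_{v\in N_1(u)}|X_v|\le2Ln$.
\end{claim}

\begin{proof}
For each pair $(v,x)$ with $x\in X_v$, choose a member of $\cF_v$ through $x$. Its two $v$--$x$ arcs avoid $u$ and have lengths $k$ and $k+1$. Adding the edge $uv$ gives $u$--$x$ paths $P_{v,x}$ and $Q_{v,x}$ of lengths $k+1$ and $k+2$, respectively.

Define a bipartite graph $B$ whose left and right sides are copies of $V(H)$. For each pair $(v,x)$, let $yx$ be the last edge of $P_{v,x}$, and join the left copy of $y$ to the right copy of $x$. By Observation~\ref{obs:girth}(a), the vertex $y$ determines the $u$--$y$ part of $P_{v,x}$, and so it determines $v$. Thus $e(B)=\sum_v|X_v|$.

Suppose that $e(B)>2Ln$, and take a subgraph $B'$ of minimum degree greater than $L$. Choose an edge of $B'$, arising from a pair $(v,x_0)$. Put $s=l-k-1\ge0$. Starting at the right copy of $x_0$, greedily choose a walk $x_0y_1x_1\cdots y_sx_s$ in $B'$ so that each step reaches a vertex of $H$ that is neither on $Q_{v,x_0}$ nor already visited. This is possible because fewer than $L$ vertices are excluded at each step. Appending the walk to $Q_{v,x_0}$ gives a $u$--$x_s$ path in $H$ of length $k+2+2s=L-k-1$.

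On the other hand, the edges of $B'$ at the right copy of $x_s$ give more than $L$ paths of length $k+1$ from $u$ to $x_s$. This contradicts Observation~\ref{obs:close}.
\end{proof}

By \eqref{eq:Xv} and Claim~\ref{cl:Xv}, $\Delta c\le2L^2n+2Ln\le3L^2n$. Using \eqref{eq:cv}, we get
\[
c^{k+1}\le L(\Delta c)^k\le L(3L^2n)^k.
\]
Therefore $M=2nc\le6L^2n^{2-1/(k+1)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tight}}

The building block is a form of Wenger's graph~\cite{Wenger}. Let $q$ be a large prime, let $D$ be a finite set, and let $P\colon D\to\F_q^2$ be injective. The bipartite graph $W(P)$ has \emph{points} $(\sigma,z)\in D\times\F_q^2$ and \emph{lines} $[x,z]\in\F_q^*\times\F_q^2$. The line $[x,z]$ is adjacent to $(\sigma,z+xP(\sigma))$ for each $\sigma\in D$. Thus distinct points $(\sigma,z)$ and $(\sigma',z')$ have a common neighbor exactly when $\sigma\ne\sigma'$ and $z'-z$ is a nonzero multiple of $P(\sigma')-P(\sigma)$. Translations of the coordinate $z$ are automorphisms.

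\begin{lemma}\label{lem:wenger}
If no three elements of $P(D)$ are collinear, then $W(P)$ is $\sC_6$-free.
\end{lemma}

\begin{proof}
Suppose that a cycle has points $(\sigma_i,z_i)$ for $i\in\Z_r$, where $r\in\{2,3\}$. Let $x_i$ be the first coordinate of the line between the $i$th and $(i+1)$st points. The $\sigma_i$ are distinct. A point has only one neighbor with a given first coordinate, so $x_{i-1}\ne x_i$. Summing the equations $z_{i+1}-z_i=x_i(P(\sigma_{i+1})-P(\sigma_i))$ gives
\[
\sum_i(x_{i-1}-x_i)P(\sigma_i)=0.
\]
The coefficients are nonzero and sum to zero, contradicting affine independence.
\end{proof}

Put $h=\lfloor q/10\rfloor$ and define three subsets of $\F_q$ by
\[
S=\{1,\ldots,h\},\qquad S'=\{h+2,\ldots,2h+1\},\qquad T=\{2h+2,\ldots,3h+1\}.
\]
Then $S+1$ is disjoint from $S'$, and $S+S'$ is disjoint from $T+T$. Define $P_1,P_2$ on $S\cup S'$ and $P_3$ on $T$ by
\[
P_1(\sigma)=(\sigma,\sigma^2),\qquad
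P_2(\sigma)=\begin{cases}(\sigma+1,\sigma^2+\sigma),&\sigma\in S,\\(\sigma,\sigma^2-\sigma),&\sigma\in S',\end{cases}
\qquad P_3(\tau)=(\tau,\tau^2).
\]
Each map is an injection into a parabola; for $P_2$ the parabola is $\{(a,a^2-a):a\in\F_q\}$. Hence each $W_i:=W(P_i)$ is $\sC_6$-free. The graphs $W_1$ and $W_2$ have the same points, which we call $S$-points or $S'$-points according to their first coordinate.

\begin{lemma}\label{lem:pair}
Let $(\sigma,z)$ and $(\sigma',z')$ be distinct points.
\begin{enumerate}
\item[(a)] Suppose that $\sigma\in S$ and $\sigma'\in S'$. For each $i\in\{1,2\}$, the two points have a common neighbor in $W_i$ if and only if $z'-z$ is a nonzero multiple of $(1,\sigma+\sigma')$. In that case, neither $W_1$ nor $W_2$ contains a path of length $4$ between them.
\item[(b)] If $\sigma,\sigma'\in S'$, then the two points do not have common neighbors in both $W_1$ and $W_2$.
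\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\sigma\ne\sigma'$. The vector $P_1(\sigma')-P_1(\sigma)$ has slope $\sigma+\sigma'$. The vector $P_2(\sigma')-P_2(\sigma)$ has slope $\sigma+\sigma'$ in case (a), and slope $\sigma+\sigma'-1$ in case (b). This proves the statements about common neighbors. Paths of lengths $2$ and $4$ with the same ends in one $W_i$ would contain a cycle of length at most $6$.
\end{proof}

Both constructions will have vertex classes $V_i$, indexed by $\Z_g$ with $g\in\{5,7\}$, and edges only between consecutive classes. Let $E_i$ be the set of edges between $V_i$ and $V_{i+1}$. Along an odd cycle, the number of forward steps minus the number of backward steps is an odd multiple of $g$. So there is no odd cycle shorter than $g$. Moreover, a suitably oriented cycle of length $g+2$ has exactly one backward step. It therefore has three consecutive edges in one set $E_i$, which we call \emph{tripled}, and one edge in each of the others. A matching cannot be tripled.

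\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tight}}]
The upper bounds follow from Theorem~\ref{thm:main}. For $k\in\{2,3\}$, we construct a $(\sC_{2k}\cup\{C_{2k+3}\})$-free graph with $O(q^{k+1})$ vertices and $\Omega(q^{2k+1})$ copies of $C_{2k+1}$. Bertrand's postulate and the addition of isolated vertices then give the lower bounds for all large $n$.

\medskip\noindent\emph{The case $k=2$.}
Take disjoint copies of $W_1$ and $W_2$. Identify the two copies of each $S'$-point, and join the two copies of each $S$-point by an edge. Let $V_0$ and $V_1$ be the $S$-points and the lines of $W_1$, let $V_2$ be the $S'$-points, and let $V_3$ and $V_4$ be the lines and the $S$-points of $W_2$. Thus $E_4$ is a matching. There are at most $5q^3$ vertices, and Lemma~\ref{lem:pair}(a) gives $h^2q^2(q-1)=\Omega(q^5)$ copies of $C_5$.

A $4$-cycle has two opposite vertices in the same class. Neither of its two paths between these vertices can use $E_4$. Since each $W_i$ is $C_4$-free, one path lies in $W_1$ and the other in $W_2$. The two vertices then belong to $V_2$, contrary to Lemma~\ref{lem:pair}(b).

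In a $7$-cycle, the tripled set is not $E_4$. So an $S$-point and an $S'$-point are joined by a path of length $4$ in one of $W_1,W_2$, and by a path of length $2$ in the other. This contradicts Lemma~\ref{lem:pair}(a).

\medskip\noindent\emph{The case $k=3$.}
Take disjoint copies $W_1^\tau$ of $W_1$ for $\tau\in T$, and $W_2^y$ of $W_2$ for $y\in\F_q^*$. Call these copies \emph{layers}. To every $S$-point of every $W_1^\tau$, attach a new neighbor, called its \emph{twin}. For all $\tau$ and $y$, and every point $(\sigma,z)$ of $W_2^y$, add a \emph{cross edge} from this point to
\begin{itemize}
\item the point $(\sigma,z+yP_3(\tau))$ of $W_1^\tau$, if $\sigma\in S'$;
\item the twin of the point $(\sigma,z+yP_3(\tau))$ of $W_1^\tau$, if $\sigma\in S$.
\end{itemize}
The cross edges form disjoint copies of $W_3$, one for each $\sigma$.

Let $V_0,V_1,V_2$ be the $S$-points, lines, and $S'$-points of the layers $W_1^\tau$. Let $V_3,V_4,V_5$ be the $S'$-points, lines, and $S$-points of the layers $W_2^y$, and let $V_6$ be the set of twins. The cross edges form $E_2\cup E_5$, and $E_6$ is a matching. There are at most $7q^4$ vertices. Between two fixed layers, all cross edges apply the same translation. Hence Lemma~\ref{lem:pair}(a) gives $h^2q^2(q-1)$ copies of $C_7$ for each pair $(\tau,y)$, and $\Omega(q^7)$ in total.

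Suppose that $Z$ is a cycle of length at most $6$. By Lemma~\ref{lem:wenger}, it is not contained in a layer, and it does not consist of cross edges alone. A vertex of $V_0$ has only one edge outside its layer. It follows that $Z$ has both layer edges and non-layer edges. Split $Z$ into maximal paths of the two kinds. A layer path joins two points and has even length. A non-layer path joins two points with the same first coordinate. If its length is at most $2$, its ends are in different layers, because a vertex sends at most one cross edge to each layer.

If there is just one path of each kind, then the layer path has length at least $4$ and the other path has length at least $3$, which is impossible. So $Z$ consists of two layer paths of length $2$ and two single edges. These edges lie in $E_2$ and join the same two layers, so they apply the same translation. This contradicts Lemma~\ref{lem:pair}(b).

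Finally, suppose that there is a $9$-cycle. It contains a path from $(\sigma,z_1)$ to $(\sigma',z_1')$ in some $W_1^\tau$, and a path from $(\sigma,z_2)$ to $(\sigma',z_2')$ in some $W_2^y$, where $\sigma\in S$ and $\sigma'\in S'$. If the tripled set consists of layer edges, then one of these paths has length $2$, the other has length $4$, and $z_1'-z_1=z_2'-z_2$. This contradicts Lemma~\ref{lem:pair}(a).

Thus the tripled set is $E_2$ or $E_5$. Both layer paths have length $2$, so
\[
w:=(z_1'-z_2')-(z_1-z_2)
\]
is a multiple of $(1,\sigma+\sigma')$. One of the two differences in parentheses equals $yP_3(\tau)$. The other comes from a path of three cross edges, and equals
\[
yP_3(\tau')-y'P_3(\tau')+y'P_3(\tau)
\]
for some $\tau'\ne\tau$ and $y'\ne y$. Hence $w=\pm(y-y')(P_3(\tau')-P_3(\tau))$ is a nonzero multiple of $(1,\tau+\tau')$. This forces $\sigma+\sigma'=\tau+\tau'$, contrary to the choice of $S$, $S'$, and $T$.
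\end{proof}

\section{Proof of Theorem~\ref{thm:long}}

Throughout this section, $g=2k+1$, $L\ge5g^2$, and $G$ is an $n$-vertex $(\sC_{2k}\cup\{C_L\})$-free graph. Given a partition of $V(G)$ into classes $V_i$, $i\in\Z_g$, we call $i$ the \emph{position} of the vertices in $V_i$. Let $\cF^*$ be the set of cycles $C=C(0)C(1)\cdots C(g-1)$ with $C(i)\in V_i$ for all $i$. By a random choice, we may fix a partition with $|\cF^*|\ge g^{-g}N(C_g,G)$. A \emph{family} will mean a nonempty subset $\cF\subseteq\cF^*$, and $G_\cF$ denotes the union of its members.

For a divisor $d$ of $g$, call $\cF$ \emph{$d$-subdivided} if all vertices of degree at least $3$ in $G_\cF$ have positions in one residue class modulo $d$. Every family is $1$-subdivided. A $g$-subdivided family has at most $n$ members, since each vertex outside one class lies on at most one member. Call $\cF$ \emph{terminal} if $|\cF|\le Ln$, or if $\cF$ is $d$-subdivided for a proper divisor $d$ of $g$ with $d\nmid L$.

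We first bound terminal families, and then show how to find large ones. Let $b(\cF)$ be the maximum, over the vertices $u$ of $G_\cF$, of the number of members of $\cF$ within distance $k$ of $u$ in $G_\cF$. This number does not increase on passing to a subfamily.

\begin{lemma}\label{lem:terminal}
In case \textup{(i)} of Theorem~\ref{thm:long}, put $\alpha=2g/(g+p)$. Every terminal family $\cF$ satisfies
\[
|\cF|=O(n^\alpha)\qquad\text{and}\qquad b(\cF)=\Omega\!\left(|\cF|^3/n^{2\alpha}\right).
\]
\end{lemma}

\begin{proof}
Put $M=|\cF|$. If $M\le Ln$, both statements follow from $\alpha\ge3/2$ and $b(\cF)\ge1$. Otherwise $\cF$ is $d$-subdivided with $p\le d<g$. Write $g/d=2t+1$. Then $G_\cF$ arises from a simple $\sC_{2t}$-free graph $J$ by replacing each edge with a path of length $d$. We have $e(J)\le n$, and the members of $\cF$ correspond to $(2t+1)$-cycles of $J$.

Apply the edge version of Lemma~\ref{lem:prune} in $J$. In the union of the selected cycles, let $u$ be a vertex of maximum degree $\Delta$. A cycle is determined by $t+1$ consecutive edges, so $M/2\le2n\Delta^t$. The vertex $u$ is on at least $\Delta M/(4n)$ selected cycles, and their edges opposite $u$ are distinct. Each of these edges is on at least $M/(2n)$ selected cycles, all within distance $td\le k$ of $u$ in $G_\cF$. Consequently,
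\[
b(\cF)\ge\frac1g\cdot\frac{\Delta M}{4n}\cdot\frac M{2n}=\Omega\!\left(Mx^{1+1/t}\right),
\qquad\text{where } x:=\frac{M}{n^{(2t+1)/(t+1)}}.
\]
Since $b(\cF)\le M$, we get $x=O(1)$, and hence $b(\cF)=\Omega(Mx^2)$. Both statements now follow from $(2t+1)/(t+1)=2g/(g+d)\le\alpha$.
\end{proof}

Say that a position $i$ \emph{determines} a position $j$ in $\cF$ if $C(i)=C'(i)$ implies $C(j)=C'(j)$ for all $C,C'\in\cF$. This relation is transitive. Call a family $\cH$ \emph{homogeneous} if the following holds: for every vertex $v\in V_i$ of $G_\cH$ and every set $X$ of at most $2L$ vertices, some $C\in\cH$ through $v$ has $C(j)\notin X$ for all $j$ that $i$ does not determine in $\cH$. The next lemma is a simple form of F\"uredi's intersection semilattice lemma~\cite{Furedi}.

\begin{lemma}\label{lem:homog}
Every family $\cF$ has a homogeneous subfamily of size $\Omega(|\cF|)$.
\end{lemma}

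\begin{proof}
Repeat the following deletion for as long as possible. Find a vertex $v\in V_i$ on a remaining cycle, and a list $X_v$ of at most $2L$ vertices, such that every remaining cycle $C$ through $v$ has $C(j)\in X_v$ for some $j$ that $i$ does not determine in $\cF$. Delete all these cycles, and label each of them with $i$, $j$, and the index of $C(j)$ in $X_v$.

If at least half of $\cF$ remains, the remaining family is homogeneous. Otherwise at least $|\cF|/(4Lg^2)$ cycles have the same label. No vertex is used twice as $v$, so $i$ determines $j$ in this subfamily. Restart with it in place of $\cF$. Each restart creates a new determining pair, so there are at most $g^2$ restarts.
\end{proof}

For a homogeneous family $\cH$, let $R^+$ be the set of positions $i$ that do not determine $i+1$. Define $R^-$ in the same way with $i-1$. A step from $i$ to $i\pm1$ is \emph{free} if $i\in R^\pm$. A \emph{route} is a walk in $\Z_g$ with steps $\pm1$ in which the first step is free, and so is every step that reverses the preceding one.

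\begin{lemma}\label{lem:route}
Let $\cH$ be homogeneous with $|\cH|>Ln$.
\begin{enumerate}
\item[(a)] For every $a\in\Z_g$, at most one of $a$ and $a+1$ determines $a+k+1$.
\item[(b)] Let $v$ be a vertex of $G_\cH$, and let $X$ be a set of at most $L$ vertices. Every route of length at most $L$ starting at the position of $v$ is the sequence of positions of a path in $G_\cH$ that starts at $v$ and avoids $X\setminus\{v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in V_{a+k+1}$, let $U_w\subseteq N_k(w)$ consist of the vertices $C(a)$ and $C(a+1)$ over all $C\in\cH$ through $w$. If (a) fails, these sets are pairwise disjoint. Lemma~\ref{lem:sparse} then gives $|\cH|\le\sum_we(G[U_w])\le Ln$, a contradiction.

For (b), cut the route just before each free step. Each piece moves in one direction. By symmetry, consider a piece $a,a+1,\ldots,a+s$. Here $a\in R^+$, and $a+1$ determines all of $a+1,\ldots,a+s$. If $s\ge k+2$, then $C(a+1)$ determines $C$ by Observation~\ref{obs:girth}(c), which gives $|\cH|\le n$. Thus $s\le k+1$.

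The position $a$ determines none of $a+1,\ldots,a+k$, since otherwise it would determine $a+1$ by Observation~\ref{obs:girth}(a). If $s=k+1$, part (a) shows that it does not determine $a+k+1$ either. By homogeneity, we can therefore follow this piece along a member of $\cH$ through the current vertex, avoiding $X$ and the path built so far. Doing this for each piece in turn proves (b).
\end{proof}

Put $r:=\lfloor L/(2g)\rfloor$. Since $L\ge5g^2$ and $g\ge5$,
\begin{equation}\label{eq:r}
r\ge2g,\qquad r\ge \frac L{3g},\qquad L\ge(r+2)g+2g^2.
\end{equation}
The next lemma is the main step. It uses ball growing, as in Awerbuch~\cite{Awerbuch}, and closes a cycle through a breadth-first search tree, as in Bondy and Simonovits~\cite{BS} and Verstra\"ete~\cite{Verstraete}.

\begin{lemma}\label{lem:step}
Let $\cF$ be a $d$-subdivided family that is not terminal. Let $Q\ge1$, and suppose that $b(\cF')\ge|\cF|/Q$ for all $\cF'\subseteq\cF$ with $|\cF'|\ge|\cF|/2$. Then $\cF$ has a subfamily of size $\Omega(Q^{-1/r}|\cF|)$ that is either terminal or $d'$-subdivided for some $d'>d$ with $d\mid d'\mid g$.
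\end{lemma}

\begin{proof}
As $\cF$ is not terminal, $d<g$ and $d\mid L$. Shift the positions so that all vertices of degree at least $3$ in $G_\cF$ have positions divisible by $d$. Call a vertex \emph{main} if its position is divisible by $d$. A path in $G_\cF$ can change direction only at a main vertex. Hence every path between main vertices has length divisible by $d$.

\medskip\noindent\emph{Forming clusters.}
Start with $\cR=\cF$, and repeat the following while $|\cR|\ge|\cF|/2$. Every vertex of $G_\cR$ is within distance $k$ of a main vertex. So we can choose a main vertex $u$ with at least $|\cF|/Q$ members of $\cR$ within distance $2k$. Let $\cB_s$ be the set of members of $\cR$ within distance $(s+2)k$ of $u$ in $G_\cR$. Since $|\cB_r|\le Q|\cB_0|$, some $s\in\{0,\ldots,r-1\}$ satisfies $|\cB_{s+1}|\le Q^{1/r}|\cB_s|$. Record $\cB_s$ as a \emph{cluster}, together with a breadth-first search tree of $G_\cR$ rooted at $u$. Then remove $\cB_{s+1}$ from $\cR$.

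Every member of $\cR$ that meets a member of $\cB_s$ belongs to $\cB_{s+1}$, so different clusters are vertex-disjoint. Together they contain at least $Q^{-1/r}|\cF|/2$ cycles.

On each of these cycles, mark a vertex of least depth in the tree of its cluster. This depth is at most $(r+1)k$. The marked vertex is the root or has a parent outside the cycle, so it is main. For a constant proportion of the cycles, the marked vertices have the same depth $h$ and the same position. After a shift by a multiple of $d$, this position is $0$. Apply Lemma~\ref{lem:homog} to these cycles to obtain a homogeneous family $\cH$ of size $\Omega(Q^{-1/r}|\cF|)$.

Suppose that $\cH$ satisfies neither conclusion of the lemma. Then $|\cH|>Ln$. The set $R^+\cup R^-$ is exactly the set of positions of the vertices of degree at least $3$ in $G_\cH$. It therefore lies in $d\Z_g$, but in no coset of a smaller subgroup of $d\Z_g$. We shall find a $C_L$.

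\medskip\noindent\emph{Choosing two cycles.}
By Lemma~\ref{lem:route}(a), some position does not determine $0$. Hence $G_\cH$ has a component $\Gamma$ for which $Y:=V(\Gamma)\cap V_0$ has at least two vertices. This component lies in one cluster. In the tree of that cluster, the vertices of $Y$ have depth $h$, and all vertices of $\Gamma$ have depth at least $h$.

Let $w$ be the deepest common ancestor of $Y$, and let $h-j$ be its depth, so that $1\le j\le h$. The vertex $w$ is the root or has degree at least $3$. It is therefore main, and $d\mid j$. Color each vertex of $Y$ by the branch at $w$ that contains it. At least two colors occur. Any two vertices of different colors are joined by a tree path of length $2j$ with no internal vertex in $\Gamma$.

Since $\Gamma$ is connected, it contains intersecting cycles $C,C'\in\cH$ for which $C(0)$ and $C'(0)$ have different colors. Let $i\in\{1,\ldots,g-1\}$ be least with $C(i)=C'(i)$, and call this vertex $z$. Then $i\in R^-$, and so $d\mid i$. Likewise, the greatest position at which $C$ and $C'$ agree belongs to $R^+$. In particular, both sets are nonempty.

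\begin{claim}\label{cl:length}
There is a route of length $L-2j-i$ from $i$ to $0$.
\end{claim}

\begin{proof}
Begin with the route of $i+g$ backward steps from $i$, which passes through every position. We may lengthen it by inserting $g$ backward steps. For $a\in R^+$ and $a'\in R^-$, we may also insert a detour that goes forward from $a$ to the next occurrence of $a'$ and returns to $a$. This detour has length at most $2g$, congruent to $2(a'-a)$ modulo $g$. Both operations can be repeated.

Since $g$ is odd, the residues $2(a'-a)$ generate the same subgroup as the residues $a'-a$. This subgroup lies in $d\Z_g$, and one of its cosets contains $R^+\cup R^-$. So it equals $d\Z_g$. Each of its elements is a sum of at most $g-1$ generators, with repetition allowed. We can thus increase the length by any multiple of $d$ that is at least $2g(g-1)$. The required increase is a multiple of $d$, and by \eqref{eq:r} it is
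\[
L-2j-2i-g\ge L-(r+1)g-3g\ge2g(g-1).\qedhere
\]
\end{proof}

By Claim~\ref{cl:length} and Lemma~\ref{lem:route}(b), $\Gamma$ contains a path of length $L-2j-i$ from $z$ to some $y\in Y$ that meets $C\cup C'$ only in $z$. We may assume that $y$ and $C(0)$ have different colors, by exchanging $C$ and $C'$ if necessary. This path, the arc $C(0)C(1)\cdots C(i)$, and the tree path from $y$ to $C(0)$ form a cycle of length $L$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:long}}]
Start with any family and $d=1$. Each application of Lemma~\ref{lem:step} either produces a terminal family or multiplies $d$ by at least $3$. Since $g$-subdivided families are terminal, we reach a terminal family after at most $\log_3g$ applications.

\medskip\noindent\emph{Part (ii).}
Here every terminal family has at most $Ln$ members. By Lemma~\ref{lem:sparse}, $|\cF^*|\le Ln^2$, so $Q=Ln^2$ is allowed in each application. Starting from $\cF^*$ and using \eqref{eq:r}, we obtain
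\[
|\cF^*|=O\!\left(n^{1+2(\log_3g)/r}\right)=O\!\left(n^{1+6g(\log g)/L}\right).
\]

\medskip\noindent\emph{The upper bound in (i).}
Put $\alpha=2g/(g+p)$. We may assume that $|\cF^*|\ge n^\alpha$. Let $s(\cF)$ be the largest size of a terminal subfamily of $\cF$. Choose a family $\cF_0$ that maximizes $|\cF_0|^2/s(\cF_0)$, and put $s_0=s(\cF_0)$ and $K=|\cF_0|/s_0\ge1$. Comparison with $\cF^*$ gives
\begin{equation}\label{eq:K}
K^2s_0=\frac{|\cF_0|^2}{s_0}\ge|\cF^*|\ge n^\alpha.
\end{equation}
By Lemma~\ref{lem:terminal}, $s_0=O(n^\alpha)$. It therefore suffices to show that $K=O(1)$.

Let $\cF\subseteq\cF_0$ have size $x|\cF_0|$. The choice of $\cF_0$ gives $s(\cF)\ge x^2s_0$. Applying Lemma~\ref{lem:terminal} to a largest terminal subfamily of $\cF$, and then using \eqref{eq:K}, we get
\[
b(\cF)=\Omega\!\left(\frac{x^6s_0^3}{n^{2\alpha}}\right)=\Omega\!\left(\frac{x^6s_0}{K^4}\right)=\Omega\!\left(\frac{|\cF|}{(K/x)^5}\right).
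\]
This estimate holds for all subfamilies of $\cF_0$. Hence, if $\cF$ is not terminal, we may apply Lemma~\ref{lem:step} to it with $Q=O((K/x)^5)$.

We obtain $\cF_0\supseteq\cF_1\supseteq\cdots\supseteq\cF_m$, where $\cF_m$ is terminal and $m\le\log_3g$. The numbers $y_i:=K|\cF_0|/|\cF_i|$ satisfy
\[
y_0=K,\qquad y_{i+1}=O\!\left(y_i^{1+5/r}\right),\qquad y_m\ge K|\cF_0|/s_0=K^2.
\]
In case (i) we have $g\ge9$, so $r\ge2g\ge8\log_3g$. Hence $(1+5/r)^m\le e^{5/8}<1.9$. It follows that $K^2=O(K^{1.9})$, and so $K=O(1)$.

\medskip\noindent\emph{The lower bounds in (i).}
Write $g/p=2t+1$. Take a $\sC_{2t}$-free graph $J$, discard its isolated vertices, and replace each edge with a path of length $p$. The result has $O(e(J))$ vertices and $N(C_{2t+1},J)$ copies of $C_g$. All its cycle lengths are multiples of $p$ and are at least $g$, so it is $(\sC_{2k}\cup\{C_L\})$-free.

If \eqref{eq:girth} holds for $t$, choose $J$ with $N$ vertices and $\Omega(N^{2+1/t})$ copies of $C_{2t+1}$. By Theorem~\ref{thm:AHL}, $e(J)=O(N^{1+1/t})$. Taking $N$ to be a small constant multiple of $n^{t/(t+1)}$ gives
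\[
f_k(n,L)=\Omega\!\left(n^{\frac{2t+1}{t+1}}\right)=\Omega\!\left(n^{\frac{2g}{g+p}}\right).
\]

For arbitrary $t$, take a random graph on $N$ vertices with edge probability $D/N$, where $D=\varepsilon N^{1/(2t-1)}$ and $\varepsilon>0$ is a small constant. Form $J$ by deleting every edge that lies on a cycle of length at most $2t$. Condition on the presence of a given $(2t+1)$-cycle. If it loses an edge, then two of its vertices are joined by a path of length at most $2t-1$ that uses none of its edges. The expected number of such paths is at most $(2t+1)^2\sum_{j=1}^{2t-1}D^j/N\le\frac12$. So the expected number of $(2t+1)$-cycles in $J$ is $\Omega(D^{2t+1})$. The probability that $e(J)>ND$ is exponentially small in $N$. Hence some $J$ has $O(N^{2t/(2t-1)})$ edges and $\Omega(N^{(2t+1)/(2t-1)})$ copies of $C_{2t+1}$. This gives $f_k(n,L)=\Omega(n^{(2t+1)/(2t)})=\Omega(n^{g/(g-p)})$.
\end{proof}

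\section{Concluding remarks}\label{sec:remarks}

The quadratic threshold in Theorem~\ref{thm:long} cannot be replaced by $o(g^2)$. Let $g=3a+1$ be a large prime. In a balanced complete tripartite graph, replace the edges between the three pairs of parts with paths of lengths $a$, $a$, and $a+1$, respectively. If the resulting graph has $n$ vertices, then it has girth $g$ and $\Omega(n^{3/2})$ copies of $C_g$. It has no cycle of length $L=a^2-a-1$, since this number is not a sum of terms equal to $a$ or $a+1$. So the conclusion of part (ii) fails for a length $L\sim g^2/9$.

We have not determined $f_k(n,L)$ for all pairs. In particular, we do not know whether Theorem~\ref{thm:main} is tight at $l=k+1$ when $k\ge4$. Its proof gives $\Delta=O(n/c)$, and Lemma~\ref{lem:sparse} gives $c\le L\delta\Delta^{k-1}$, where $\delta$ is the minimum degree of $H$. Tightness would therefore yield graphs of girth $2k+1$ with at most $n$ vertices and minimum degree $\Omega(n^{1/(k+1)})$. To our knowledge, no such graphs are known for large $k$.

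In case (ii) of Theorem~\ref{thm:long}, our upper bound and the lower bound of~\cite{GGMV} give $f_k(n,L)=n^{1+\Theta_k(1/L)}$. It would be interesting to find the coefficient of $1/L$ in this exponent.

\end{document}
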